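\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[subsection]{Definition}
\newtheorem{rmk}[subsection]{Remark}
\newtheorem{const}[subsection]{Construction}

\newcommand{\A}{\mathbb{A}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\rP}{\mathrm{P}}
\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\Sm}{\mathrm{Sm}}
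\newcommand{\SH}{\mathrm{SH}}
\newcommand{\MS}{\mathrm{MS}}
\newcommand{\logSH}{\mathrm{logSH}}
\newcommand{\LSym}{\mathrm{LSym}}
\newcommand{\Kth}{\mathrm{K}}
\newcommand{\HH}{\mathrm{HH}}
\newcommand{\HC}{\mathrm{HC}}
\newcommand{\HP}{\mathrm{HP}}
\newcommand{\THH}{\mathrm{THH}}
\newcommand{\TC}{\mathrm{TC}}
\newcommand{\TP}{\mathrm{TP}}
\newcommand{\bHH}{\mathbf{HH}}
\newcommand{\bHC}{\mathbf{HC}}
\newcommand{\bHP}{\mathbf{HP}}
\newcommand{\bTHH}{\mathbf{THH}}
\newcommand{\bTC}{\mathbf{TC}}
\newcommand{\bTP}{\mathbf{TP}}
\newcommand{\KGL}{\mathbf{KGL}}
\newcommand{\MGL}{\mathbf{MGL}}
\newcommand{\MZ}{\mathbf{M}\mathbb{Z}}
\newcommand{\BMS}{\mathrm{BMS}}
\newcommand{\HKR}{\mathrm{HKR}}
\newcommand{\mot}{\mathrm{mot}}
\newcommand{\syn}{\mathrm{syn}}
\newcommand{\et}{\mathrm{\acute{e}t}}
\newcommand{\uHom}{\underline{\mathrm{Hom}}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\map}{map}
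\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator*{\colim}{colim}

\title{On a unified construction of motivic filtrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the $t$-structure on logarithmic motivic spectra generated by all Tate twists of smooth schemes. Over a perfect field of characteristic $p$, its $p$-complete double-speed Postnikov filtration is the motivic filtration on algebraic $K$-theory and the Bhatt--Morrow--Scholze filtration on each of $\THH$, $\TC^-$, $\TP$, and $\TC$. This gives the unified construction asked for by Mathew. The result for $K$-theory also holds over Dedekind domains of mixed characteristic, and the results for $\THH$ and $\TC$ hold over every quasi-syntomic ring. The same construction gives the HKR filtration on Hochschild homology. We also show that the slice filtration cannot play this role, which answers two questions of Binda, Park, and {\O}stv{\ae}r in the negative.
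\end{abstract}

\maketitle

\section{Introduction}

Two different constructions go by the name of motivic filtration. On the $K$-theory of smooth schemes, the filtration comes from algebraic cycles, or equivalently from Voevodsky's slice tower \cite{Lev08}. On $\THH$, $\TC^-$, $\TP$, and $\TC$, Bhatt, Morrow, and Scholze \cite{BMS} obtain it by descent from large non-noetherian rings. Mathew \cite[p.~4]{Mat} showed that the trace maps respect these filtrations, and asked whether one construction produces both.

Binda, Park, and {\O}stv{\ae}r \cite{BPO} proposed the very effective slice filtration on the category $\logSH(S)$ of logarithmic motivic spectra, where all these theories are representable. Over a perfect field admitting resolution of singularities, they proved that it gives the motivic filtration on $K$-theory and, after $p$-completion and \'etale localization, the BMS filtration on $\TC$. They asked whether it also gives the BMS filtrations on $\THH$, $\TC^-$, and $\TP$, and the HKR and Beilinson filtrations on $\HH$, $\HC^-$, and $\HP$.

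We show that it gives none of these six filtrations, and we answer Mathew's question by a different construction. Write $E(q):=\Sigma^{0,q}E=\Sigma^{-2q}\Sigma^q_{\PP^1}E$ for the Tate twist. Consider the $t$-structure on $\logSH(S)$ whose connective part is generated by
\[
\Sigma^\infty X_+(q),\qquad X\in\Sm/S,\quad q\in\Z.
\]
A $p$-complete object is called connective if its reduction modulo $p$ is connective. In either setting, every motivic spectrum has a functorial filtration
\[
\rP_nE:=\tau_{\geq 2n-1}E.
\]
The definition involves only smooth schemes and the Nisnevich topology, and it uses no ring structure on $E$. Below, $\bTHH$, $\bTC^-$, $\bTP$, and $\bTC$ denote the $p$-completed motivic spectra, and their truncations are formed in the $p$-complete category.

\begin{thm}[See Theorems \ref{BMS.main}, \ref{p.main}, and \ref{K.main}]\label{intro.1}
Let $k$ be a perfect field of characteristic $p$. In $\logSH(k)^\wedge_p$ there are canonical equivalences of filtered objects
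\[
\rP_\bullet\KGL^\wedge_p\simeq(\Fil^\mot_\bullet\KGL)^\wedge_p
\qquad\text{and}\qquad
\rP_\bullet E\simeq\Fil^\BMS_\bullet E
\]
for $E=\bTHH,\ \bTC^-,\ \bTP,\ \bTC$.
\end{thm}

The construction also works in mixed characteristic and over singular bases. We call a ring $R$ \emph{$p$-quasi-syntomic} if it has bounded $p$-power torsion and its $p$-completion is quasi-syntomic in the sense of \cite{BMS}. Examples are noetherian local complete intersection rings and perfectoid rings.

\begin{thm}[See Theorems \ref{K.main}, \ref{BMS.main}, and \ref{HKR.main}]\label{intro.2}
Let $S=\Spec(R)$, and let $p$ be any prime.
\begin{enumerate}
\item If $R$ is a field or a Dedekind domain of mixed characteristic, then $\rP_\bullet\KGL^\wedge_p$ is the $p$-completed motivic filtration.
\item If $R$ is $p$-quasi-syntomic, then $\rP_\bullet\bTHH$ and $\rP_\bullet\bTC$ are the BMS filtrations.
\item If $R_0\to R$ is a ring map such that $\LL_{R/R_0}$ has Tor-amplitude in homological degrees $[0,1]$, then $\rP_\bullet\bHH(-/R_0)$ is the HKR filtration.
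\end{enumerate}
In the situations of \textup{(2)} and \textup{(3)}, the BMS filtrations on $\bTC^-$ and $\bTP$ and the Beilinson filtrations on $\bHC^-$ and $\bHP$ are obtained by applying $\rP_\bullet$ to the finite stages of the Tate construction and passing to the limit as in \eqref{eq.limit}.
\end{thm}

Thus a filtration of the form $\rP_\bullet E$ in these theorems is determined by the bare motivic spectrum $E$. Every morphism between two of the $p$-complete spectra concerned, multiplicative or not, is filtered in exactly one way. The cyclotomic trace is one example. On a smooth affine $R_0$-scheme, the HKR filtration is the Postnikov filtration at single speed, so part (3) says that a differential form of degree $n$ is twice as connective in $\logSH(S)$ as it is in Hochschild homology.

Our last result settles the questions that close \cite[\S4 and \S5]{BPO}.

\begin{thm}[See Theorem \ref{p.slice}]\label{intro.3}
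Let $k$ be a perfect field of characteristic $p$. On each of
\[
\bHH(-/k),\quad\bHC^-(-/k),\quad\bHP(-/k),\quad\bTHH,\quad\bTC^-,\quad\bTP,
\]
the slice filtration and the very effective slice filtration differ from the HKR, Beilinson, or BMS filtration. This remains so in the $p$-complete \'etale and Kummer \'etale categories.
\end{thm}

\begin{rmk}[Related work]
The even filtration of Hahn, Raksit, and Wilson \cite{HRW} is defined for $\E_\infty$-rings, and its variants recover the filtrations on the trace invariants. That it recovers the motivic filtration on the $K$-theory of fields, up to completion, is a conjecture of Burklund and Krause; see \cite{Mor}. Elmanto--Morrow \cite{EM} and Bouis \cite{Bou} take the two kinds of filtration as input and glue them. Our $t$-structure is modeled on Levine's $t$-structure on Tate motives \cite{Lev93}. Ayoub \cite{Ayo} proved that the $\PP^1$-localization of $\Omega^1$ has vanishing zeroth homology sheaf, which is a precursor of Proposition \ref{HKR.conn} in weight one.
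\end{rmk}

\begin{rmk}[Scope]
The rational analog of Theorem \ref{intro.2}(1) over a field is equivalent to Beilinson--Soul\'e vanishing in negative degrees; see Remark \ref{K.BS}. We do not treat $K$-theory over singular bases. Outside Section \ref{sec.p}, we do not claim that $\rP_\bullet$ commutes with the limits in \eqref{eq.limit}.

We use Park's equivalence \cite[Theorem 1.1]{Par} between $\logSH(S)$ and the category $\MS_S$ of Annala--Hoyois--Iwasa \cite{AHI}. The proofs take place in $\MS_S$, so this equivalence serves only to translate the statements. The results on $K$-theory rely on the recent preprints of Bachmann--Hopkins \cite{BH} and Burghardt \cite{Bur}. Resolution of singularities is never used.
\end{rmk}

\subsection{Outline of the proofs}
We have to show that $\Fil_nE$ is $(2n-1)$-connective and that $E/\Fil_nE$ is $(2n-2)$-truncated. The second statement is essentially the absence of cohomology in negative degrees. The work lies in the first, since connectivity cannot be read off from cohomology groups.

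The source of connectivity is the sheaf of units. The space $B\G_m$ has the stable homotopy type of $\PP^\infty$, so $\G_m[1]$ is $2$-connective. In Section \ref{sec.t} we deduce that $(\wedge^n\G_m)[n]$ is $2n$-connective. Differential forms are locally generated by logarithmic ones, and this settles Hochschild homology. For $\THH$, we resolve the graded pieces by a Koszul complex whose terms are exterior powers of $\G_m$ tensored with the graded pieces of $\THH$ relative to $\Sph[\G_m]$. The latter are connective because adjoining all $p$-power roots of all units produces a semiperfectoid ring. Syntomic cohomology modulo $p$ is built from finitely many graded pieces of $\THH$ in each weight, which gives the result for $\TC$.

We deduce the result for $K$-theory from the one for $\TC$. By the Hopkins--Morel isomorphism, $\Fil^\mot_0\KGL$ is the $\A^1$-localization of a connective spectrum. Modulo $p$, the cofiber of the localization map is an \'etale sheaf supported in characteristic $p$. The map from $K$-theory to this cofiber therefore factors through a spectrum built from syntomic complexes, whose connectivity is already known.

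\section{A $t$-structure for logarithmic motives}\label{sec.t}

In this section $S=\Spec(R)$ is any affine scheme. We define the $t$-structure and give two tools for proving connectivity.

Filtrations are decreasing, and $\gr_n:=\cofib(\Fil_{n+1}\to\Fil_n)$. A spectrum is $d$-truncated if its homotopy groups vanish in degrees $>d$. Tensor products and exterior, symmetric, and divided powers are derived, and $E/p$ is the cofiber of $p$. For a motivic spectrum $E$, we write $E(X):=\map(\Sigma^\infty X_+,E)$.

Let $\cP$ be the $\infty$-category of presheaves of spectra on smooth affine $S$-schemes, with the objectwise tensor product. Let $T\in\cP$ be the reduced suspension spectrum of $\PP^1$. A \emph{lax spectrum} is a symmetric sequence $(E_m)_{m\geq0}$ in $\cP$ with the structure of a module over $(T^{\otimes m})_{m\geq 0}$. We call $E_m$ its $m$th \emph{level}. The category $\logSH(S)\simeq\MS_S$ consists of the lax spectra whose levels satisfy Nisnevich descent and smooth blow-up excision and for which $E_m\simeq\Omega_TE_{m+1}$. Its inclusion into lax spectra has a left adjoint, the \emph{associated motivic spectrum}. See \cite[\S1]{AI} and \cite[\S4]{AHI}. Limits and colimits of motivic spectra are computed levelwise and objectwise. We write
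\[
\sigma\colon\cP\to\logSH(S)
\]
for the symmetric monoidal left adjoint of $E\mapsto E_0$.

\begin{const}
Let $\logSH(S)_{\geq0}$ be generated under colimits and extensions by $\Sigma^\infty X_+(q)$, for $q\in\Z$ and $X$ smooth and affine over $S$. It is the connective part of a $t$-structure by \cite[Proposition 1.4.4.11]{HA}. An object $E$ lies in $\logSH(S)_{\leq d}$ if and only if all the spectra $E(q)(X)$ are $d$-truncated. In particular, $\logSH(S)_{\leq d}$ is closed under filtered colimits. Connective objects are closed under tensor products, the Tate twist is $t$-exact, and $\Sigma_{\PP^1}$ shifts the $t$-structure by $2$.

Fix a prime $p$. The $p$-complete objects $E$ with $E/p\in\logSH(S)_{\geq0}$ form a presentable subcategory of $\logSH(S)^\wedge_p$ that is closed under colimits and extensions. It is therefore the connective part of a $t$-structure on $\logSH(S)^\wedge_p$, as in \cite{Mts}. We refer to it by saying \emph{$p$-adically connective} and \emph{$p$-adically truncated}.

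For both $t$-structures, we set $\rP_nE:=\tau_{\geq2n-1}E$.
\end{const}

\begin{lem}\label{t.padic}
A $p$-complete motivic spectrum $C$ is $p$-adically $d$-truncated in each of the following cases.
\begin{enumerate}
\item $C\in\logSH(S)_{\leq d}$, and $C$ is killed by a power of $p$.
\item $C/p\in\logSH(S)_{\leq d}$.
\item $C\in\logSH(S)_{\leq d-1}$.
\end{enumerate}
\end{lem}
\begin{proof}
Suppose that $E/p$ is $(d+1)$-connective. Then so is $E/p^r$ for every $r$. In case (1), every map $E\to C$ factors through some $E/p^r$, and hence is null. In case (2), we apply (1) to each $C/p^r$, which is killed by $p^{2r}$, and take the limit. Case (3) is a special case of (2).
\end{proof}

\begin{df}
Let $\cP_{\geq d}\subset\cP$ consist of the presheaves $F$ with $\sigma F\in\logSH(S)_{\geq d}$.
\end{df}

The following properties will be used without comment.

\begin{lem}\label{t.basic}
\begin{enumerate}
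\item $\cP_{\geq d}$ is closed under colimits, extensions, and retracts, and $T\in\cP_{\geq2}$.
\item If $F$ is uniformly bounded below and its Zariski stalks are $d$-connective, then $F\in\cP_{\geq d}$.
\item If $F\in\cP_{\geq a}$ and $F'\in\cP_{\geq b}$ are modules over a presheaf $A$ of connective $\E_\infty$-rings, then $F\otimes_AF'\in\cP_{\geq a+b}$.
\end{enumerate}
\end{lem}
\begin{proof}
Part (1) is clear. In (2), the objectwise $d$-connective cover of $F$ is generated under colimits by $d$-fold suspensions of representables. The remaining truncation is bounded and has zero stalks, so its sheafification vanishes. In (3), $F\otimes_AF'$ is the geometric realization of $F\otimes A^{\otimes\bullet}\otimes F'$, and $\sigma$ is monoidal.
\end{proof}

\begin{lem}\label{t.level}
Let $c\in\Z$, and let $E$ be a lax spectrum with $E_m\in\cP_{\geq2m+c}$ for all $m$. Then its associated motivic spectrum lies in $\logSH(S)_{\geq c}$.
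\end{lem}
\begin{proof}
The forgetful functor from lax spectra to sequences in $\cP$ is monadic. The monad sends $(F_m)$ to a sequence whose $m$th term is a finite sum of objects $T^{\otimes j}\otimes F_{m-j}$. It thus preserves the condition $F_m\in\cP_{\geq2m+c}$. By the monadic resolution, $E$ is a colimit of free lax spectra on sequences satisfying this condition. The motivic spectrum associated with the free lax spectrum on $(F_m)$ is $\bigoplus_m\Sigma^{-m}_{\PP^1}\sigma F_m$, which is $c$-connective.
\end{proof}

Let $E$ be a motivic spectrum with an equivalence $\Sigma_{\PP^1}E\simeq E$. We call a filtration of $E$ \emph{periodic} if this equivalence lifts to $\Sigma_{\PP^1}\Fil_\bullet E\simeq\Fil_{\bullet+1}E$.

\begin{lem}\label{t.crit}
Let $\Fil_\bullet E$ be a periodic filtration, and let $c\in\Z$.
\begin{enumerate}
\item If the presheaf $\Fil_nE(-)$ lies in $\cP_{\geq2n+c}$ for all $n$, then $\Fil_nE\in\logSH(S)_{\geq2n+c}$ for all $n$.
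\item If $(E/\Fil_nE)(X)$ is $(2n-2)$-truncated for all $n$ and $X$, then $E/\Fil_nE\in\logSH(S)_{\leq2n-2}$ for all $n$.
\item If $\Fil_nE$ is $(2n-1)$-connective and $E/\Fil_nE$ is $(2n-2)$-truncated for all $n$, then there is a unique equivalence $\Fil_\bullet E\simeq\rP_\bullet E$ over $E$. The same holds for the $p$-adic $t$-structure.
\end{enumerate}
\end{lem}
\begin{proof}
The $m$th level of $\Fil_nE$ is $\Fil_{n+m}E(-)$, so (1) follows from Lemma \ref{t.level}. Part (2) follows from $(E/\Fil_nE)(q)\simeq\Sigma^{-2q}(E/\Fil_{n+q}E)$. In (3), the map $\Fil_nE\to E$ is the $(2n-1)$-connective cover. The spaces of maps $\Fil_mE\to\rP_nE$ over $E$ are contractible for $m\geq n$, which gives existence and uniqueness of the filtered map.
\end{proof}

We now turn to symmetric powers. Recall the d\'ecalage formulas \cite[I.4.3.2]{Ill}
\[
\LSym^n(M[1])\simeq(\wedge^nM)[n],\qquad\LSym^n(M[2])\simeq(\Gamma^nM)[2n]
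\]
for a connective module $M$ over a ring. By the second formula, if $M$ is $r$-connective with $r\geq2$, then $\LSym^nM$ is $(r+2n-2)$-connective for $n\geq1$. The same estimate holds for our notion of connectivity.

\begin{prop}\label{t.sym}
Let $M$ be a presheaf of connective $\Z$-modules that lies in $\cP_{\geq d}$, where $d\geq2$. Then $\LSym^n_\Z M\in\cP_{\geq d+2n-2}$ for all $n\geq1$.
\end{prop}
\begin{proof}
We use induction on $n$, for all $M$ and $d$ at once. The case $n=1$ is trivial. Write $M[1]$ as the bar construction $|M^{\oplus\bullet}|$. The skeletal filtration gives a finite filtration of $\LSym^n(M[1])$ with graded pieces
\[
\bigoplus_{a_1+\cdots+a_j=n,\ a_i\geq1}(\LSym^{a_1}M\otimes_\Z\cdots\otimes_\Z\LSym^{a_j}M)[j],\qquad 1\leq j\leq n.
\]
For $j\geq2$, the inductive hypothesis puts this piece in $\cP_{\geq2n+j(d-1)}\subset\cP_{\geq2n+d}$. Hence the fiber of $\LSym^nM\to\LSym^n(M[1])[-1]$ lies in $\cP_{\geq d+2n-2}$. We apply this to each $M[r]\in\cP_{\geq d+r}$ and desuspend $r$ times. It follows that the fiber of
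\[
\LSym^nM\to D(M):=\colim_r\LSym^n(M[r])[-r]
\]
lies in $\cP_{\geq d+2n-2}$.

The functor $D$ from connective $\Z$-modules to spectra preserves sifted colimits. It also preserves finite sums, since the mixed terms in $\LSym^n(M[r]\oplus M'[r])$ are $2r$-connective. Therefore $D(M)\simeq D(\Z)\otimes_\Z M$ for a right $\Z$-module structure on $D(\Z)$. The classical estimate shows that $D(\Z)$ is $(2n-2)$-connective. Thus $D(M)\in\cP_{\geq d+2n-2}$, and the claim follows.
\end{proof}

\begin{prop}\label{t.units}
Regard $\G_m$ as a presheaf of abelian groups. Then $(\wedge^n_\Z\G_m)[n]\in\cP_{\geq2n}$ for all $n\geq0$.
\end{prop}
\begin{proof}
By Proposition \ref{t.sym}, it suffices to treat $n=1$. Let $Y_r$ be the presheaf of pointed spaces $K(\G_m,r)$. The map $\PP^\infty\to B\G_m$ is an equivalence in $\MS_S$ by \cite[Theorem 5.3]{AHI}, and $\PP^j/\PP^{j-1}\simeq(\PP^1)^{\otimes j}$ in $\MS_S$ by \cite[\S3]{AHI}. Hence $\Sigma^\infty Y_1\in\cP_{\geq2}$. The bar construction filters $\Sigma^\infty Y_{r+1}$ with graded pieces $\Sigma^j(\Sigma^\infty Y_r)^{\otimes j}$ for $j\geq1$. By induction, $\Sigma^\infty Y_r\in\cP_{\geq r+1}$. It remains to note that $\G_m[1]\simeq\colim_r\Sigma^{1-r}\Sigma^\infty Y_r$.
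\end{proof}

\section{HKR filtration on Hochschild homology}

Fix a ring map $R_0\to R$, and put $S=\Spec(R)$. In this section, Hochschild homology and cotangent complexes are taken relative to $R_0$. The HKR filtration on $\HH$ has graded pieces $(\wedge^n\LL)[n]$, and its $n$th step is $n$-connective on affine schemes. It defines a periodic filtration on $\bHH$, and the Beilinson filtrations define periodic filtrations on $\bHC^-$ and $\bHP$; see \cite[\S4]{BPO}.

\begin{const}\label{HKR.stages}
For an object $E$ with an $S^1$-action and integers $a\leq b$, put
\[
E^{[a,b]}:=\cofib\big((S^{-(b+1)\mathbb{C}}\otimes E)^{hS^1}\to(S^{-a\mathbb{C}}\otimes E)^{hS^1}\big),
\]
where $\mathbb{C}$ is the standard representation. These are the \emph{finite stages of the Tate construction}. The object $E^{[a,b]}$ is an iterated extension of the $\Sigma^{-2i}E$ with $a\leq i\leq b$.

For $E=\bHH$, we have $E^{[a,b]}\simeq\Sigma^{-2a}\bHC^-/t^{b-a+1}$, where $t$ is the usual class of degree $-2$ and Beilinson filtration $-1$. This gives $E^{[a,b]}$ a filtration. By the construction of the Beilinson filtration \cite{Ant}, \cite[\S6]{Rak}, the filtered object $\Fil_\bullet E^{[a,b]}$ is an iterated extension of the $\Sigma^{-2i}\Fil_{\bullet+i}E$, and
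\begin{equation}\label{eq.limit}
\Fil_nE^{hS^1}\simeq\lim_b\Fil_nE^{[0,b]},\qquad
\Fil_nE^{tS^1}\simeq\colim_{a\to-\infty}\lim_b\Fil_nE^{[a,b]}.
\end{equation}
\end{const}

\begin{prop}\label{HKR.conn}
For all $n\geq0$, the presheaves $(\wedge^n\LL)[n]$ and $\Fil^\HKR_n\HH$ lie in $\cP_{\geq2n}$.
\end{prop}
\begin{proof}
For a smooth $R$-algebra $B$, consider the maps $R_0\to R_0[B^\times]\to B$. Their transitivity sequence gives a cofiber sequence of presheaves of connective $\cO$-modules
\[
\cO\otimes_\Z\G_m\xrightarrow{d\log}\LL\to C.
\]
A local ring is generated by its units, so the stalks of $C$ are $1$-connective. The cofiber sequence induces a finite filtration of $(\wedge^n\LL)[n]$ with graded pieces
\[
(\wedge^a_\Z\G_m)[a]\otimes_\Z\LSym_\cO^{n-a}(C[1]),\qquad0\leq a\leq n.
\]
The first factor lies in $\cP_{\geq2a}$ by Proposition \ref{t.units}. The second is connective and has $2(n-a)$-connective stalks. This proves the first claim. For the second, $\Fil_n\HH$ is an iterated extension of $\Fil_{2n}\HH$, which is objectwise $2n$-connective, and of the $(\wedge^j\LL)[j]$ with $n\leq j<2n$.
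\end{proof}

\begin{thm}\label{HKR.main}
Assume that $\LL_{R/R_0}$ has Tor-amplitude in homological degrees $[0,1]$. Then
\[
\Fil^\HKR_\bullet\bHH\simeq\rP_\bullet\bHH
\qquad\text{and}\qquad
\Fil_\bullet\bHH^{[a,b]}\simeq\rP_\bullet\bHH^{[a,b]}
\]
for all $a\leq b$. The Hodge spectrum $\gr_0\bHH$ lies in the heart.
\end{thm}
\begin{proof}
For a smooth $R$-algebra $B$, the complex $\wedge^j\LL_B$ has Tor-amplitude in $[0,j]$. Hence $\gr_j\HH(B)$ is $2j$-truncated. By Proposition \ref{HKR.conn} and Lemma \ref{t.crit}, we obtain
\[
\Fil_n\bHH\in\logSH(S)_{\geq2n},\qquad\bHH/\Fil_n\bHH\in\logSH(S)_{\leq2n-2}.
\]
The same bounds hold for the filtrations $\Sigma^{-2i}\Fil_{\bullet+i}\bHH$, and hence for their extensions. Now apply Lemma \ref{t.crit}(3).
\end{proof}

\section{BMS filtration on topological Hochschild homology}\label{sec.BMS}

In this section $R$ is $p$-quasi-syntomic and $S=\Spec(R)$. All of $\THH$, $\TC^-$, $\TP$, and $\TC$ are $p$-completed, so their values on a smooth $R$-algebra $B$ depend only on the quasi-syntomic ring $B^\wedge_p$.

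For a quasi-regular semiperfectoid ring, $\THH$, $\TC^-$, and $\TP$ are even \cite[Theorems 7.1 and 7.2]{BMS}. The $n$th step of each BMS filtration is obtained from $\tau_{\geq2n-1}$ on such rings by quasi-syntomic descent. We filter $\THH^{[a,b]}$ in the same way. By evenness, this filtration is an iterated extension of the $\Sigma^{-2i}\Fil_{\bullet+i}\THH$, and \eqref{eq.limit} holds $p$-adically. All these filtered objects are modules over $\Fil_\bullet\TC$. The Bott class $T\to\Fil_1\TC$ and the projective bundle formula turn them, functorially in the module, into periodic filtrations of motivic spectra; see \cite[\S5]{BPO} and \cite[\S9.1]{BL}.

Put $N^j:=\gr_j\THH[-2j]$ and $\Z_p(j)^\syn:=\gr_j\TC[-2j]$. Both vanish for $j<0$. We need the following facts about a quasi-syntomic ring $A$.
\begin{enumerate}
\item[(B1)] The $A$-module $N^j(A)$ has $p$-complete Tor-amplitude in cohomological degrees $[0,j]$, and $N^j/p$ commutes with filtered colimits. Indeed, by \cite[Remark 5.5.8]{BL}, $N^j(A)$ is an iterated extension of the $p$-completions of $(\wedge^i\LL_{A/\Z})[-i]$ for $i\leq j$ and $(\wedge^i\LL_{A/\Z})[-i-1]$ for $i<j$. Since the filtration is complete, $\Fil_m\THH(A)$ is $m$-connective.
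\item[(B2)] $\Fil_m\TC(A)$ is $(m-1)$-connective \cite[Theorem 5.1]{AMMN}.
\item[(B3)] For $m$ sufficiently large in terms of $j$, there is a natural equivalence
\[
\Z_p(j)^\syn/p\simeq\fib\Big(\varphi-\mathrm{can}\colon(\mathcal N^{\geq j}\widehat\Delta\{j\}/\mathcal N^{\geq m})/p\to(\widehat\Delta\{j\}/\mathcal N^{\geq m})/p\Big);
\]
see \cite[\S5, proof of Theorem 5.1]{AMMN}. Here $\widehat\Delta\{j\}=\gr_j\TP[-2j]$, and $\mathcal N^{\geq\bullet}$ is its Nygaard filtration, whose graded pieces are the $N^i$ with $i\geq 0$.
\end{enumerate}

The extension in (B1) and Proposition \ref{HKR.conn} give $N^j/p\in\cP_{\geq-1}$. This is not enough for $\TC$, because (B3) loses one more degree. We gain the missing degree by working relative to a group of units. Descent from $\THH$ relative to a spherical polynomial ring goes back to \cite[\S11]{BMS}, \cite{KN}, and \cite{LW}. Here we need a form of it that involves no choice of coordinates.

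\begin{const}
Let $A$ be quasi-regular semiperfectoid. Let $G$ be a free abelian group of any rank, with a homomorphism $G\to A^\times$. The map $\Sph[G]\to A$ and the decomposition $\Sph[G]\otimes\Sph[BG]$ of the topological Hochschild homology of $\Sph[G]$ make $\THH(A)$ an algebra over $A\otimes\Sph[BG]$, and so over $\Z[BG]$. Define
\[
\THH(A,G):=\THH(A)\otimes_{\Z[BG]}\Z,\qquad M^j(A,G):=\pi_{2j}\THH(A,G).
\]
We do not complete this tensor product. Its $p$-completion is $\THH(A/\Sph[G])$.
\end{const}

\begin{lem}\label{BMS.koszul}
The spectrum $\THH(A,G)$ is even, and $M^j(A,G)$ has a natural finite filtration with graded pieces $N^{j-b}(A)\otimes\Gamma^bG$ for $0\leq b\leq j$. There is an exact sequence, natural in $(A,G)$,
\begin{equation}\label{eq.koszul}
0\to N^n(A)\to M^n(A,G)\to M^{n-1}(A,G)\otimes G\to\cdots\to M^0(A,G)\otimes\wedge^nG\to0.
\end{equation}
\end{lem}
\begin{proof}
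We prove this for any connective even $\Z[BG]$-module $V$ in place of $\THH(A)$. Put $V_G:=V\otimes_{\Z[BG]}\Z$. The spectrum $\Z_G=\Z[B^2G]$ is even, with $\pi_{2b}=\Gamma^bG$ free. The spectral sequence $\pi_*V\otimes\Gamma^*G\Rightarrow\pi_*V_G$ of the Postnikov filtration of $V$ is concentrated in even degrees. This proves the first two claims. It also shows that $V\mapsto\pi_{2j}V_G$ takes fiber sequences of even modules to short exact sequences.

Next filter $V=V\otimes_{\Z[BG]}\Z[BG]$ by the Postnikov filtration of $\Z[BG]$. The graded pieces are $V_G\otimes(\wedge^aG)[a]$. The edge map and the first differentials of the resulting spectral sequence form the complex \eqref{eq.koszul}. Only finitely many homotopy groups of $V$ contribute to it. By the exactness just noted, we may assume that $V$ has a single homotopy group, and after shifting, that $V$ is discrete.

For $V=\Z$ and $n>0$, the complex is
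\[
0\to\Gamma^nG\to\Gamma^{n-1}G\otimes G\to\cdots\to\wedge^nG\to0,
\]
with the differential of the Serre spectral sequence of $BG\to *\to B^2G$. It is exact for $G=\Z$. Hence it is exact for all $G$, by the K\"unneth formula and passage to filtered colimits. Being a bounded complex of free abelian groups, it is split exact. For general discrete $V$, we tensor it with $V$. The case $n=0$ is clear.
\end{proof}

Fix a quasi-syntomic ring $A$ and a homomorphism $G\to A^\times$ with $G$ free. Direct sums commute with totalizations of uniformly truncated complexes. Lemma \ref{BMS.koszul} thus shows that $M^j(-,G)$ satisfies quasi-syntomic descent on quasi-regular semiperfectoid $A$-algebras. By descent \cite[Proposition 4.31]{BMS}, we obtain complexes $M^j(A,G)$, functorial in $(A,G)$, and natural finite filtrations as follows:
\begin{align}
M^j(A,G)&\quad\text{has graded pieces}\quad N^{j-b}(A)\otimes\Gamma^bG,\label{eq.M}\\
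N^n(A)&\quad\text{has graded pieces}\quad M^{n-a}(A,G)\otimes(\wedge^aG)[-a].\label{eq.N}
\end{align}

\begin{lem}\label{BMS.roots}
Suppose that the image of $G\to A^\times$ contains $1-p$ and generates the ring $A/pA$. Then $M^j(A,G)/p$ is connective.
\end{lem}
\begin{proof}
Put $G':=G[1/p]$. For a quasi-syntomic $A$-algebra $A'$, let $A'_\infty$ be the $p$-completion of $A'\otimes_{\Z[G]}\Z[G']$. The ring $\Z[G']$ is a nonzero free $\Z[G]$-module, and $\LL_{\Z[G']/\Z[G]}/p\simeq(G\otimes\F_p[G'])[1]$. Therefore $A'\to A'_\infty$ is a quasi-syntomic cover. If $A'$ is quasi-regular semiperfectoid, then so is $A'_\infty$.

We claim that $A_\infty$ is itself quasi-regular semiperfectoid. Its reduction modulo $p$ is a quotient of the perfect ring $\F_p[G']$. Moreover, a preimage of $1-p$ in $G$ gives a map to $A_\infty$ from the $p$-completion of $\Z[q^{\pm1/p^\infty}]/(q-1+p)$. That ring is perfectoid, because $q-1+p$ is a distinguished element of the perfect $\delta$-ring $\Z_p[q^{\pm1/p^\infty}]^\wedge_{(p,q-1)}$. This proves the claim.

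Let $A'$ be a quasi-regular semiperfectoid $A$-algebra. The map $\Sph[BG']\to\Sph$ is an equivalence modulo $p$. By base change for relative $\THH$, we get a natural map
\[
\THH(A',G)\otimes_{\Z[G]}\Z[G']\to\THH(A'_\infty/\Sph[G'])\simeq\THH(A'_\infty)
\]
that is an equivalence modulo $p$. Both sides are even. Hence the induced map on $\pi_{2j}$ is an isomorphism on the kernel and on the cokernel of $p$. In other words,
\begin{equation}\label{eq.bc}
(M^j(A',G)/p)\otimes_{\Z[G]}\Z[G']\simeq N^j(A'_\infty)/p.
\end{equation}
Apply this to the \v Cech nerve of a quasi-regular semiperfectoid cover of $A$, and totalize. Since $\Z[G']$ is free over $\Z[G]$, we obtain \eqref{eq.bc} for $A'=A$. The right-hand side is then connective, as $N^j(A_\infty)$ is discrete. The left-hand side contains $M^j(A,G)/p$ as a direct summand.
\end{proof}

\begin{prop}\label{BMS.conn}
For all $n\in\Z$, we have
\begin{gather*}
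N^n/p\in\cP_{\geq0},\qquad\Fil_n\THH/p\in\cP_{\geq2n},\\
\Z_p(n)^\syn/p\in\cP_{\geq-1},\qquad\Fil_n\TC/p\in\cP_{\geq2n-1}.
\end{gather*}
\end{prop}
\begin{proof}
Let $B$ be a smooth $R$-algebra or a localization of one. Let $G_\bullet(B)\to B^\times$ be the canonical simplicial resolution by free abelian groups, and put
\[
\overline M^j(B):=|M^j(B^\wedge_p,G_\bullet(B))|/p.
\]
By \eqref{eq.M}, $\overline M^j(B)$ has a finite filtration with graded pieces $(N^{j-b}(B)/p)\otimes\Gamma^b(B^\times)$. By (B1), the functor $\overline M^j$ is therefore uniformly bounded below and commutes with filtered colimits.

Suppose that $B$ is local. If $p$ is invertible in $B$, then $\overline M^j(B)=0$. Otherwise $1-p\in B^\times$, the units generate $B$, and each $G_i(B)$ surjects onto $B^\times$. Then $\overline M^j(B)$ is connective by Lemma \ref{BMS.roots}. We conclude that $\overline M^j\in\cP_{\geq0}$.

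By \eqref{eq.N}, the presheaf $N^n/p$ has a finite filtration with graded pieces
\[
\overline M^{n-a}\otimes_\Z(\wedge^a\G_m)[-a].
\]
These lie in $\cP_{\geq0}$ by Proposition \ref{t.units}. This proves the first claim, and the third follows from (B3). The claims about $\Fil_n$ now hold for $\Fil_n/\Fil_m$ whenever $m\geq n$. For $m\geq\max(2n,0)$, the term $\Fil_m$ satisfies the required bound objectwise, by (B1) and (B2).
\end{proof}

\begin{thm}\label{BMS.main}
Let $R$ be $p$-quasi-syntomic. For $E=\bTHH$, $\bTHH^{[a,b]}$, or $\bTC$, we have $\Fil^\BMS_\bullet E\simeq\rP_\bullet E$ in $\logSH(S)^\wedge_p$.
\end{thm}
\begin{proof}
By Proposition \ref{BMS.conn} and Lemma \ref{t.crit}(1), $\Fil_nE$ is $p$-adically $(2n-1)$-connective. It remains to show that $E/\Fil_nE$ is $p$-adically $(2n-2)$-truncated.

The sections of $E/\Fil_nE$ are limits of $(2n-2)$-truncated spectra, so it lies in $\logSH(S)_{\leq2n-2}$. The same is true for $E=\bTP$. By Lemma \ref{t.padic}(3), $E/\Fil_{n-1}E$ is $p$-adically $(2n-3)$-truncated. By periodicity, it therefore suffices to show that $\gr_0E$ is $p$-adically $0$-truncated.

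The motivic spectrum $\gr_0\bTHH$ is a $p$-complete $R$-module. Since $R$ has bounded $p$-power torsion, it is the limit of the objects $C_r:=\gr_0\bTHH\otimes_RR/p^rR$. We have
\[
C_r(q)(\Spec B)\simeq N^q(B)\otimes_BB/p^rB,
\]
which is $0$-truncated by (B1). Lemma \ref{t.padic}(1) applies to each $C_r$, and this settles $\bTHH$.

The object $\gr_0\bTHH^{[a,b]}$ is a finite extension of Tate twists of $\gr_0\bTHH$, so it is $p$-adically $0$-truncated. Hence so is the limit $\gr_0\bTC^-$. By Lemma \ref{t.padic}(3), so is $\Sigma^{-1}\gr_0\bTP$. Finally, $\gr_0\bTC$ is an extension of these last two objects.
\end{proof}

\section{The characteristic $p$ case}\label{sec.p}

Let $k$ be a perfect field of characteristic $p$, and let $S=\Spec(k)$. We show that no passage to finite stages is needed for $\bTC^-$ and $\bTP$, and then we compare with the slice filtration.

We use the following results of \cite[\S6, Theorems 8.14 and 8.17, Corollary 8.18]{BMS}. On quasi-regular semiperfect $k$-algebras, the homotopy groups of $\TC^-$ and $\TP$ are $p$-torsion free. There are filtered equivalences
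\[
\THH^{tC_p}\simeq\TP/p\simeq\HP(-/k).
\]
On smooth $k$-algebras, the Frobenius $\varphi\colon\THH\to\THH^{tC_p}$ induces on $\gr_j$ the canonical map $(\tau^{\leq j}\Omega^\bullet)[2j]\to\Omega^\bullet[2j]$. It sends the B\"okstedt class $u\in\pi_2\Fil_1\THH(k)$ to a unit of the filtered ring $\THH(k)^{tC_p}$. All these maps are linear over $\Fil_\bullet\TC$, so they define maps of filtered motivic spectra.

\begin{thm}\label{p.main}
For $E=\bTC^-$ or $\bTP$, we have $\Fil^\BMS_\bullet E\simeq\rP_\bullet E$ in $\logSH(k)^\wedge_p$.
\end{thm}
\begin{proof}
By torsion freeness and descent, the sections of $(E/\Fil_nE)/p$ are $(2n-2)$-truncated. Thus $E/\Fil_nE$ is $p$-adically $(2n-2)$-truncated, by Lemma \ref{t.padic}(2).

On a smooth algebra of dimension $d$, the map $\varphi\colon\Fil_j\THH\to\Fil_j\TP/p$ is an equivalence for $j\geq d$. Taking the colimit along $u$, we obtain an equivalence of presheaves
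\[
\colim_m\Sigma^{-2m}\Fil_{n+m}\THH\simeq\Fil_n\TP/p.
\]
The presheaf $\Fil_j\THH$ is $k$-linear, so it is a retract of its reduction modulo $p$. Proposition \ref{BMS.conn} now gives $\Fil_n\TP/p\in\cP_{\geq2n}$. The cofiber of $\Fil_n\TC^-/p\to\Fil_n\TP/p$ is $\colim_a\Fil_n\THH^{[a,-1]}/p$, which also lies in $\cP_{\geq2n}$. Hence $\Fil_n\TC^-/p\in\cP_{\geq2n-1}$. We conclude by Lemma \ref{t.crit}.
\end{proof}

The effective subcategory of $\logSH(k)$ is the localizing subcategory generated by suspension spectra. By the Gysin sequence, those of smooth schemes with trivial log structure suffice. Every map from an effective object to a motivic spectrum with vanishing zeroth level is therefore null.

\begin{thm}\label{p.slice}
Let $E$ be one of $\bHH(-/k)$, $\bHC^-(-/k)$, $\bHP(-/k)$, $\bTHH$, $\bTC^-$, and $\bTP$, with its HKR, Beilinson, or BMS filtration. Then $\Fil_0E$ is not effective in $\logSH(k)$. It is also not effective in $\logSH(k)^\wedge_p$ or in the hypercomplete \'etale and Kummer \'etale localizations of that category.
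\end{thm}
\begin{proof}
If $\Fil_0E$ is effective, then so are $\Fil_1E\simeq\Sigma_{\PP^1}\Fil_0E$ and $\gr_0E$. We show that $\gr_0E$ is not effective. Put
\[
D:=\cofib(\gr_0\bHC^-\to\gr_0\bHP).
\]
Its $m$th level is $\Omega^{<m}[2m]$, so its zeroth level vanishes. Let $X$ be a supersingular elliptic curve over $k$; such a curve exists over $\F_p$. Consider the maps
\[
\gr_0\bTC^-\xrightarrow{\varphi}\gr_0\bTP\to\gr_0\bHP\to D.
\]
On $\pi_1$ of the first level, evaluated at $X$, they induce
\[
H^1(X,\mathcal N^{\geq1}W\Omega^\bullet)\xrightarrow{\varphi/p}H^1(X,W\Omega^\bullet)\to H^1_{\mathrm{dR}}(X)\to H^1(X,\cO).
\]
The first map is bijective, since $F/p\colon VW\cO\to W\cO$ and $F\colon W\Omega^1\to W\Omega^1$ are bijective on a curve. The other two maps are surjective. Since $\tau^{\leq1}\Omega^\bullet_X=\Omega^\bullet_X$, the composite
\[
f\colon\gr_0\bTHH\xrightarrow{\varphi}\gr_0\bHP\to D
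\]
also induces a surjection onto $H^1(X,\cO)\neq0$. This settles $\bTC^-$, $\bTP$, $\bHP$, and $\bTHH$.

Next consider the composite $g\colon\fib(f)\to\gr_0\bTHH\to\gr_0\bHH$. It is an equivalence on the zeroth level. If $\gr_0\bHH$ were effective, the map to $\cofib(g)$ would be null, and $g$ would have a section. On the first level, $g$ is a shift of a composite of the form
\[
Z\Omega^1[-1]\to\tau^{\leq1}\Omega^\bullet\to\Omega^1[-1],
\]
where the first map is the inclusion of closed forms. The second map factors through $\mathcal H^1(\Omega^\bullet)[-1]$ for degree reasons. So $g$ kills locally exact forms. Since $X$ is supersingular, every global $1$-form on $X$ is locally exact. Thus $g$ induces the zero map to $H^0(X,\Omega^1)\neq0$, and it has no section. This settles $\bHH$. The case of $\bHC^-$ follows, because $\gr_0\bHH$ is the cofiber of $t\colon(\gr_0\bHC^-)(1)\to\gr_0\bHC^-$.

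All the graded pieces used above are $p$-complete, and they are Kummer \'etale hypersheaves by \cite[\S6]{BPO}. The argument therefore applies without change in the localized categories.
\end{proof}

The zeroth step of either slice filtration is effective, so Theorem \ref{intro.3} follows. The forgetful functor from $\Z$-linear logarithmic motives preserves effectivity, so the conclusion holds in the $\Z$-linear category as well.

\section{Motivic filtration on K-theory}

In this section $R$ is a field or a Dedekind domain of mixed characteristic, $S=\Spec(R)$, and $p$ is any prime. The ring $R$ is $p$-quasi-syntomic, so Section \ref{sec.BMS} applies. We view $\SH(S)$ as the subcategory of $\A^1$-invariant objects of $\logSH(S)$. Let $\Fil^\mot_\bullet\KGL$ be the slice filtration formed in $\SH(S)$. It is periodic and exhaustive. We need the following results.
\begin{enumerate}
\item[(K1)] We have $\gr_n\KGL\simeq\Sigma^n_{\PP^1}\MZ$, where $\MZ(q)$ represents the motivic complex $\Z(q)$, which is zero for $q<0$. The spectrum $\Fil_n\Kth(X)$ is $(n-\dim X)$-connective. See \cite{Lev08} and \cite{BEM}.
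\item[(K2)] The complex $\Z(q)/p$ has no cohomology in negative degrees, and its \'etale stalks have none in degrees $>q$. There is a natural map $\Z(q)/p\to\Z_p(q)^\syn/p$ that is an equivalence on strict henselizations at points of characteristic $p$. This combines the Beilinson--Lichtenbaum theorem \cite{Voe}, \cite{GL}, \cite{Gei} with the syntomic comparison \cite{BMS}, \cite{BM}; see also \cite{BEM}.
\item[(K3)] Choose polynomial generators $x_i$ of the Lazard ring such that $x_i$ vanishes on the multiplicative formal group for $i\geq2$. Then $\MGL/(x_2,x_3,\ldots)\simeq\Fil^\mot_0\KGL$ in $\SH(S)$. By \cite[\S5]{Spi}, this follows from the Hopkins--Morel isomorphism $\MGL/(x_1,x_2,\ldots)\simeq\MZ$, which is proved over every scheme in \cite{BH}.
\item[(K4)] Let $Y$ be a quasi-compact quasi-separated scheme. Put $\mathbf A:=\Sigma^\infty(\A^1,0)\in\MS_Y$, and let $e\colon\mathbf 1\to\mathbf A$ be given by the section $1$. If $g\colon Y'\to Y$ is finite \'etale and surjective, and $Y'$ is a closed subscheme of $\G_{m,Y}$, then $e$ factors through $g_\sharp W$ for some $W\in\MS_{Y'}$. If $p$ is invertible on $Y$, then $\mathbf A/p=0$. See \cite[Theorems 2.1.1 and 2.2.3]{Bur}.
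\end{enumerate}

\begin{const}
Let $L$ be the localization of $\cP$ at the maps that are equivalences on the stalks at all geometric points of characteristic $p$. It is exact and compatible with tensor products, since stalks are. Its local objects are the \'etale hypersheaves that vanish on all schemes where $p$ is invertible. Explicitly, $LF(X)$ is the \'etale hypercohomology of $X_p:=X\times\Spec(\F_p)$ with coefficients in the restriction of $F$.

Call $F$ \emph{$p$-torsion} if all its homotopy groups are $p$-power torsion. A noetherian affine $\F_p$-scheme has \'etale $p$-cohomological dimension at most $1$ \cite[X.5.1]{SGA4}. For $p$-torsion $F$ and affine $X$, we thus have natural exact sequences
\begin{equation}\label{eq.L}
0\to H^1_\et(X_p,\pi_{i+1}F)\to\pi_iLF(X)\to H^0_\et(X_p,\pi_iF)\to0,
\end{equation}
where the coefficients are sheafified and restricted to $X_p$. It follows that $L$ commutes with direct sums of $p$-torsion presheaves. Hence the $L$-local $p$-torsion presheaves are closed under colimits in $\cP$.
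\end{const}

The next lemma is a consequence of (K4). \'Etale descent results of this kind are announced in \cite[\S3]{Bur}; we prove the form that we need.

\begin{lem}\label{K.local}
For $E\in\logSH(S)$, all levels of the cofiber of $E/p\to L_{\A^1}E/p$ are $L$-local.
\end{lem}
\begin{proof}
The localization $L_{\A^1}E$ is the geometric realization of $\uHom(\Sigma^\infty\Delta^\bullet_+,E)$, and $\Sigma^\infty\Delta^j_+\simeq(\mathbf 1\oplus\mathbf A)^{\otimes j}$. The cofiber in question is therefore a colimit of finite sums of objects of the form $H=\uHom(\mathbf A,E'/p)$. It suffices to show that each level $F$ of such an $H$ is $L$-local. Both $F$ and $LF$ are Nisnevich sheaves, so we may compare them on the henselization $Y$ of a smooth $S$-scheme at a point. If $p$ is invertible on $Y$, then $LF(Y)=0$, and $F(Y)=0$ by (K4).

Suppose that $Y$ has residue characteristic $p$. Let $g\colon Y'\to Y$ be a connected finite Galois cover. A lift of a nonzero primitive element of the residue field embeds $Y'$ in $\G_{m,Y}$. We spread these data out to a Nisnevich neighborhood and apply (K4) there. Multiplication on $\A^1$ gives a map $\mathbf A\otimes\mathbf A\to\mathbf A$ with unit $e$. Hence $e^*\colon\uHom(\mathbf A,H)\to H$ has a section, and $H$ is a retract of
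\[
\uHom(g_\sharp W,H)\simeq g_*\uHom(W,g^*H).
\]
So on finite \'etale $Y$-schemes, $\pi_iF$ is a retract of a presheaf pushed forward from $Y'$. Its augmented \v Cech complex for $g$ is therefore exact. Passing to the colimit over $Y'$, we find that
\[
H^0_\et(Y_p,\pi_iF)=\pi_iF(Y)\qquad\text{and}\qquad H^1_\et(Y_p,\pi_iF)=0
\]
for all $i$. Now \eqref{eq.L} gives $F(Y)\simeq LF(Y)$.
\end{proof}

\begin{lem}\label{K.conn}
For all $n\geq0$, we have $L(\Fil_n\Kth/p)\in\cP_{\geq2n-1}$.
\end{lem}
\begin{proof}
The presheaf $\Z_p(j)^\syn/p$ is a truncated \'etale sheaf that vanishes where $p$ is invertible, so it is $L$-local. By (K1) and (K2),
\[
L(\gr_j\Kth/p)\simeq(\Z_p(j)^\syn/p)[2j].
\]
This lies in $\cP_{\geq2j-1}$ by Proposition \ref{BMS.conn}. The same two facts show that the \'etale stalks of $\Fil_{2n}\Kth/p$ are $2n$-connective. By \eqref{eq.L}, $L(\Fil_{2n}\Kth/p)$ is objectwise $(2n-1)$-connective. The claim follows by taking extensions.
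\end{proof}

\begin{thm}\label{K.main}
We have $(\Fil^\mot_\bullet\KGL)^\wedge_p\simeq\rP_\bullet\KGL^\wedge_p$ in $\logSH(S)^\wedge_p$.
\end{thm}
\begin{proof}
By (K1) and (K2), $\MZ/p$ lies in $\logSH(S)_{\leq0}$. The object $(\KGL/\Fil_n\KGL)/p$ is a filtered colimit of extensions of the $\Sigma^j_{\PP^1}\MZ/p$ with $j<n$. Hence $(\KGL/\Fil_n\KGL)^\wedge_p$ is $p$-adically $(2n-2)$-truncated, by Lemma \ref{t.padic}(2). By periodicity and Lemma \ref{t.crit}(3), it remains to show that
\[
E:=\Fil^\mot_0\KGL/p
\]
lies in $\logSH(S)_{\geq-1}$.

Let $\MGL'\in\MS_S$ be the algebraic cobordism spectrum of \cite[\S7]{AHI}. It is a colimit of Thom spectra of virtual bundles of rank zero on smooth schemes. By Zariski descent, each such Thom spectrum is a colimit of suspension spectra of smooth schemes. Thus $\MGL'$ is connective. It is oriented, so the $x_i$ define classes of bidegree $(2i,i)$. The quotient
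\[
E':=\MGL'/(p,x_2,x_3,\ldots)
\]
is again connective. The functor $L_{\A^1}\colon\MS_S\to\SH(S)$ is symmetric monoidal, preserves colimits, and sends $\MGL'$ to $\MGL$ with its orientation. By (K3), we obtain $L_{\A^1}E'\simeq E$. Put $Q:=\cofib(E'\to E)$.

Since $L$ is compatible with tensor products, applying it to each level of $E$ gives a lax spectrum. This lax spectrum is initial among those under $E$ with $L$-local levels. Let $\widetilde E$ be its associated motivic spectrum. By Lemma \ref{K.local}, the map $E\to Q$ factors through $\widetilde E$. By Lemmas \ref{K.conn} and \ref{t.level}, $\widetilde E$ is $(-1)$-connective.

Consider the truncation map $h\colon E\to\tau_{\leq-2}E$. Its restriction to the connective object $E'$ is null, so it factors through $E\to Q$. It therefore factors through $\widetilde E$. Every map $\widetilde E\to\tau_{\leq-2}E$ is null, so $h$ is null. This forces $\tau_{\leq-2}E=0$.
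\end{proof}

Theorems \ref{intro.1} and \ref{intro.2} follow from Theorems \ref{HKR.main}, \ref{BMS.main}, \ref{p.main}, and \ref{K.main}.

\begin{rmk}\label{K.BS}
Let $k$ be a field. The motivic filtration on $\KGL_\Q$ splits, with summands $\Sigma^j_{\PP^1}\mathbf M\Q$. The spectrum $\mathbf M\Q$ is connective, since it is a retract of the rational sphere in $\MS_k$ by \cite{Hoy}. Hence $\rP_\bullet\KGL_\Q$ is the motivic filtration if and only if $\mathbf M\Q\in\logSH(k)_{\leq0}$. This condition says that $H^i(X,\Q(q))=0$ for all $i<0$, all $q$, and all $X\in\Sm/k$, which is the Beilinson--Soul\'e conjecture in negative degrees. So the completion in Theorem \ref{K.main} cannot be removed without proving that conjecture.
\end{rmk}

\end{document}
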